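\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}^{n-1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}{\mathsf{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
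\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Convex Bodies Homothetic to Their Illumination Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the homothety conjecture for illumination bodies in every dimension $n\geq3$. There are smooth origin-symmetric convex bodies, arbitrarily close to the Euclidean ball but not ellipsoids, that are dilates of one of their own illumination bodies. The illumination parameter can be arbitrarily small. We also show that near the ball the conjecture does hold for all ratios outside an explicit discrete set.

The proof writes the volume of a cap body as an average of weighted areas of planar cap bodies and derives a bifurcation theorem from this formula. The appendix contains some examples.
\end{abstract}

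\section{Introduction and main results}

Let $K\subset\RR^n$ be a convex body and put $[\bz,K]=\conv(\{\bz\}\cup K)$. For $\delta>0$, the \emph{illumination body} of $K$ is the convex body
\[
 \cI_\delta(K)=\{\bz\in\RR^n: V_K(\bz)\leq\delta\},
 \qquad V_K(\bz)=\vol_n([\bz,K]\setminus K).
\]
Werner \cite{W} introduced these bodies and showed that their volume growth is governed by the affine surface area. The construction has recently been carried over to weighted volumes and projective geometries \cite{ABW}, to Riemannian manifolds \cite{ASW}, and to ball-convex bodies \cite{OWY}.

By affine covariance, every illumination body of an ellipsoid is homothetic to that ellipsoid. Sch\"utt and Werner \cite{SW} asked whether the analogous property of floating bodies characterizes ellipsoids. The question for illumination bodies is part of the generalized homothety conjecture of Werner and Ye \cite{WY}; see also \cite{HL}.

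\begin{conjecture}[Homothety conjecture for illumination bodies]\label{conj}
If $\cI_\delta(K)$ is homothetic to $K$ for some $\delta>0$, then $K$ is an ellipsoid.
\end{conjecture}

Stancu \cite{St} proved the conclusion for bodies of class $C^2_+$ when $\delta$ is below a threshold $\delta(K)$. Horv\'ath and L\'angi \cite{HL} showed that no three-dimensional polytope is homothetic to one of its illumination bodies. They also studied the planar case, where regular polygons give exceptions; see Example~\ref{ex:polygon}. For floating bodies in the plane, Alfonseca, Nazarov, Ryabogin, Stancu and Yaskin \cite{ANRSY} proved rigidity among symmetric bodies near the disk and found non-symmetric counterexamples by perturbing the disk. To our knowledge, Conjecture~\ref{conj} has remained open in every dimension $n\geq3$, and no smooth counterexample was known in any dimension.

\medskip
In this paper we settle the conjecture for all $n\geq 3$. The results are stated in the next four subsections.

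\subsection{Counterexamples}

We write $\rho(K,\cdot)$ for the radial function of $K$. A body is of class $C^\infty_+$ if its boundary is smooth and has positive Gauss--Kronecker curvature.

\begin{theorem}\label{thm:main}
Let $n\geq3$, $l\geq2$ and $\eta>0$. There is a continuum of pairwise affinely inequivalent convex bodies $K\subset\RR^n$ such that
\begin{enumerate}
\item[i)] $K$ is of class $C^\infty_+$, has all symmetries of the cube $[-1,1]^n$, and is not an ellipsoid;
\item[ii)] $\|\rho(K,\cdot)-1\|_{C^l}<\eta$;
\item[iii)] $\cI_\delta(K)=\lambda K$ for some $\delta\in(0,\eta)$ and $\lambda\in(1,1+\eta)$.
\end{enumerate}
\end{theorem}

Thus neither smoothness, nor central symmetry, nor an upper bound on $\delta$ saves the conjecture. In particular, Stancu's threshold $\delta(K)$ cannot be chosen uniformly on any $C^l$-neighborhood of the ball.

\subsection{Convex hulls of touching homothets}

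Horv\'ath and L\'angi \cite{HL} related illumination bodies to the volume of the convex hull of a body and a smaller homothetic copy. For an ellipsoid, this volume is the same for all touching copies of a given size. Our examples share this property.

\begin{corollary}\label{cor:touch}
Let $n\geq3$. There are arbitrarily small $\mu>0$ and origin-symmetric bodies $K\subset\RR^n$ of class $C^\infty_+$, other than ellipsoids, such that $\vol_n(\conv(K\cup(\bp+\mu K)))$ has the same value for all $\bp$ for which $\bp+\mu K$ touches $K$ from the outside.
\end{corollary}

\subsection{Resonant ratios}

Counterexamples near the ball occur only near special ratios $\lambda$. For $k\geq1$ let $Q_k$ be the Legendre polynomial of degree $k-1$ in dimension $n+2$, normalized by $Q_k(1)=1$, and set
\begin{equation}\label{eq:mk}
 m_k(t)=1-tQ_k(t)-(1-t^2)Q_k'(t).
\end{equation}
Then $m_1(t)=1-t$ and $m_2\equiv0$. The second identity reflects linear invariance.

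\begin{definition}
A ratio $\lambda>1$ is \emph{resonant} if $m_k(1/\lambda)=0$ for some $k\geq3$.
\end{definition}

\begin{theorem}\label{thm:res}
Let $n\geq3$. Every compact subset of $(1,\infty)$ contains only finitely many resonant ratios. The resonant ratios close to $1$ form a strictly decreasing sequence $(\lambda_k)_{k\geq k_0}$ with
\[
 \lambda_k=1+\frac{x_n^2}{2k^2}\,(1+o(1))
\]
for a constant $x_n>0$. If $\lambda_{k+1}<\lambda<\lambda_k$, then $m_j(1/\lambda)<0$ for $3\leq j\leq k$, and $m_j(1/\lambda)>0$ for $j>k$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $n\geq3$ and let $\lambda_*>1$ be non-resonant. There is $\varepsilon>0$ with the following property. If $\|\rho(K,\cdot)-1\|_{C^2}<\varepsilon$, $|\lambda-\lambda_*|<\varepsilon$ and $\cI_\delta(K)=\lambda K$ for some $\delta>0$, then $K$ is an ellipsoid.
\end{theorem}

\subsection{Weighted cap bodies and bifurcation}

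The counterexamples come from the following general statement. Let $\Gamma\subset\mathrm{O}(n)$ be a finite group that acts irreducibly on $\RR^n$. Let $d_k$ be the dimension of the space of $\Gamma$-invariant spherical harmonics of degree $k$. Then $d_1=d_2=0$. For non-resonant $\lambda$ we put
\[
 \nu(\lambda)=\sum_{k\geq3:\ m_k(1/\lambda)<0}d_k .
\]
This sum is finite by \eqref{eq:decay} below. The Sobolev norms $\|\cdot\|_s$ are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:bif}
Let $n\geq3$, and let $\lambda_-<\lambda_+$ be non-resonant ratios such that $\nu(\lambda_+)-\nu(\lambda_-)$ is odd. Let $s\geq n+4$ be an integer. For every sufficiently small $\varepsilon>0$ there is a $\Gamma$-invariant body $K$ of class $C^\infty_+$ with
\[
 \vol_n(K)=\vol_n(B_2^n),\qquad \|\rho(K,\cdot)^n-1\|_s=\varepsilon,
\]
such that $\cI_\delta(K)=\lambda K$ for some $\delta>0$ and $\lambda\in[\lambda_-,\lambda_+]$.
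\end{theorem}

Two of our steps have parallels in Assouline, Besau and Werner \cite{ABW}. The first is to convert a problem on cap bodies into one on \emph{weighted} cap bodies. Here the weight is a power of the distance to the axis through the apex, and it reduces $V_K$ to planar quantities. The second resembles a step in their proof of convexity in the hyperbolic plane. A planar cap body is compared with a triangle whose contact points are held fixed, so that the motion of these points does not enter the first variation.

The passage from a change of parity to a solution is Krasnosel'ski\u{\i}'s degree argument \cite{Kr}. Spherical harmonics were used for fixed point problems near the ball in \cite{FNRZ}, and Fourier series in \cite{ANRSY}. The main difficulty in our case is that the equation evaluates the unknown function at points that depend on its own derivative. We overcome it by showing that averaging over the contact points is a compact operation when $n\geq3$.

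We do not know whether counterexamples accumulate at every resonant ratio, or whether there are smooth counterexamples in the plane.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:bif} and~\ref{thm:res} are proved in Section~\ref{sec:main}. In Section~\ref{sec:add} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:touch}, and we prove Theorem~\ref{thm:rigid}. The appendix treats regular polygons and the first resonances.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq3$ unless stated otherwise, and $\kappa_n=\vol_n(B_2^n)$. The function $V_K$ is convex \cite{W,ABW}, vanishes on $K$, and is positive elsewhere. Hence, if $\bo\in\operatorname{int}K$ and $\lambda>1$, then
\begin{equation}\label{eq:level}
 \cI_\delta(K)=\lambda K\quad\Longleftrightarrow\quad V_K(\lambda\bx)=\delta\ \text{ for all }\bx\in\partial K.
\end{equation}

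\subsection{Spherical harmonics}

We refer to \cite{Gr} for background. The sphere $\SS$ carries its invariant probability measure, and $\cH_k$ is the space of spherical harmonics of degree $k$.

By a \emph{rotation field} we mean one of the vector fields $x_i\partial_j-x_j\partial_i$, $i<j$. These fields are skew-adjoint, commute with the spherical Laplacian $\Delta$, and their squares add up to $\Delta$. Let $X^\beta$ denote an ordered product of $|\beta|$ rotation fields, and put
\begin{equation}\label{eq:norm}
 \|f\|_s^2=\sum_{|\beta|=s}\|X^\beta f\|_{L^2}^2=\langle f,(-\Delta)^sf\rangle .
\end{equation}
On functions of mean zero this is equivalent to the usual norm of $H^s(\SS)$. The embedding $H^s\subset C^j$ is compact when $j<s-(n-1)/2$.

Let $P_k$ be the Legendre polynomial of degree $k$ in dimension $n$, with $P_k(1)=1$. Its differential equation and the relation $P_k'=\frac{k(k+n-2)}{n-1}Q_k$ give, for $k\geq1$,
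\begin{equation}\label{eq:PQ}
 (n-1)\int_0^\alpha P_k(\cos t)\sin^{n-2}t\,\dd t=Q_k(\cos\alpha)\sin^{n-1}\alpha .
\end{equation}
Differentiating \eqref{eq:PQ}, we can rewrite \eqref{eq:mk} as
\begin{equation}\label{eq:mk2}
 m_k(t)=1+(n-1)P_k(t)-ntQ_k(t).
\end{equation}
The normalized Legendre polynomials in dimension $d\geq3$ are bounded by $1$ and by $C_d(k\alpha)^{-(d-2)/2}$ at $\cos\alpha$, for $0<\alpha\leq\pi/2$; see \cite[(7.33.6)]{Sz}. Therefore
\begin{equation}\label{eq:decay}
 |m_k(\cos\alpha)-1|\leq C_n(k\alpha)^{-1/2},\qquad k\geq1,\quad 0<\alpha\leq\pi/2 .
\end{equation}

\subsection{Frames and contact angles}

Let $\cV$ be the manifold of orthonormal pairs $\omega=(\bu,\bw)$ in $\RR^n$, with its invariant probability measure. The flow
\[
 \gamma_t(\bu,\bw)=(\bu\cos t+\bw\sin t,\,-\bu\sin t+\bw\cos t)
\]
preserves this measure. We denote its generator by $Z$. Rotation fields act on $\cV$, commute with $\gamma_t$, and span every tangent space.

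A function on $\SS$ is regarded as a function on $\cV$ that depends only on $\bu$. For $F$ on $\cV$ we write $F_t=F\circ\gamma_t$, and $F_a(\omega)=F(\gamma_{a(\omega)}\omega)$ if $a$ is a function on $\cV$. Let $\av F(\bu)$ be the average of $F(\bu,\bw)$ over $\bw$. The operator $\av$ commutes with rotation fields, and
\begin{equation}\label{eq:FH}
 \av g_t=P_k(\cos t)\,g\qquad\text{for }g\in\cH_k .
\end{equation}

Fix a compact interval $I\subset(1,\infty)$ and let $\cU$ be a small closed ball about $0$ in $C^2(\SS)$. For $f\in\cU$ let $K=K_f$ be the body with radial function $\rho=(1+f)^{1/n}$. It is of class $C^2_+$. We put $q=1/\rho$ and $\bx(\bu)=\rho(\bu)\bu$.

Let $\lambda\in I$, and consider the half-plane $\Pi_\omega=\RR\bu+[0,\infty)\bw$ with polar coordinates $(r,t)$. There $\partial K$ is the curve $1/r=q_t$, and its tangent at $t=a$ is the line
\[
 1/r=q_a\cos(t-a)+(Zq)_a\sin(t-a).
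\]
This line passes through $\lambda\bx(\bu)$ if and only if
\begin{equation}\label{eq:contact}
 q_a\cos a-(Zq)_a\sin a=q_0/\lambda .
\end{equation}
As $a$ runs through $(0,\pi)$, the left side decreases from $q_0$ to $-q_\pi$, with derivative $-(q+Z^2q)_a\sin a<0$. So \eqref{eq:contact} has a unique solution $a(\omega)$, the \emph{contact angle}.

By the implicit function theorem, $a\in C^1(\cV)$ depends continuously on $(\lambda,f)\in I\times\cU$, and $a$ is smooth if $f$ is. For $f=0$ it equals $\alpha=\arccos(1/\lambda)$. We choose $\cU$ so small that $|Za|\leq\frac12$ and that $a$ stays in a compact subinterval of $(0,\pi/2)$. Then $\omega\mapsto\gamma_{a(\omega)}\omega$ restricts on each orbit of the flow to a circle diffeomorphism with derivative $1+Za$. Consequently
\begin{equation}\label{eq:comp}
 \|F_a\|_{L^2(\cV)}^2\leq2\|F\|_{L^2(\cV)}^2 .
\end{equation}

\section{Proof of the main results}\label{sec:main}

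\subsection{Proof of Theorem~\ref{thm:bif}}

We need four lemmas. The first expresses $V_K$ through weighted planar cap bodies. For $\omega\in\cV$ and $\tau\in(0,\pi)$ set
\[
 G(\omega,\tau)=\lambda\rho_0\,\rho_\tau^{n-1}\sin^{n-1}\tau-(n-1)\int_0^\tau(1+f_t)\sin^{n-2}t\,\dd t ,
\]
and define $\Psi_\lambda(f)=\av[G(\cdot,a(\cdot))]$.

\begin{lemma}\label{lem:slice}
For $(\lambda,f)\in I\times\cU$ and $\bu\in\SS$ we have
\[
 V_K(\lambda\bx(\bu))=\frac{\kappa_{n-1}}{n}\,\Psi_\lambda(f)(\bu).
\]
Moreover, $\partial_\tau G(\omega,\tau)=0$ at $\tau=a(\omega)$.
\end{lemma}

\begin{proof}
The point $\bz=\lambda\bx(\bu)$ lies on the axis $\RR\bu$. Hence $[\bz,K]\cap\Pi_\omega=[\bz,K\cap\Pi_\omega]$. In cylindrical coordinates, $V_K(\bz)$ is therefore $(n-1)\kappa_{n-1}$ times the average over $\bw$ of the area of $[\bz,K\cap\Pi_\omega]\setminus K$ with respect to the weight $\operatorname{dist}(\cdot,\RR\bu)^{n-2}$.

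This planar set is the triangle spanned by $\bo$, $\bz$ and the contact point, with the sector $0\leq t\leq a$ of $K$ removed. The triangle has base $\lambda\rho_0$ on the axis and height $h=\rho_a\sin a$. The weighted areas of the triangle and of the sector are
\[
 \int_0^h\lambda\rho_0\Big(1-\frac yh\Big)y^{n-2}\,\dd y=\frac{\lambda\rho_0h^{n-1}}{n(n-1)}
 \quad\text{and}\quad
 \frac1n\int_0^a\rho_t^n\sin^{n-2}t\,\dd t .
\]
This gives the formula. Finally,
\[
 \partial_\tau G=(n-1)\rho_\tau^n\sin^{n-2}\tau\,\big[\lambda\rho_0\big(q_\tau\cos\tau-(Zq)_\tau\sin\tau\big)-1\big],
\]
which vanishes at $\tau=a$ by \eqref{eq:contact}.
\end{proof}

In view of \eqref{eq:level}, we are looking for functions $f$ such that $\Psi_\lambda(f)$ is constant.

By the second part of the lemma, the contact angle may be held fixed when we differentiate once. The derivative of $\Psi_\lambda$ at $f$ in the direction $g\in C^2(\SS)$ is thus $\cL_{\lambda,f}\,g=\av[\ell(g)]$, where
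\begin{equation}\label{eq:ell}
 \ell(g)=b\,g_0+b^*g_a-(n-1)\int_0^ag_t\sin^{n-2}t\,\dd t
\end{equation}
and
\[
 b=\frac\lambda n\Big(\frac{\rho_a}{\rho_0}\Big)^{n-1}\sin^{n-1}a,
 \qquad b^*=\frac{(n-1)\lambda}{n}\,\frac{\rho_0}{\rho_a}\,\sin^{n-1}a .
\]
For the same reason, every rotation field $X$ satisfies
\begin{equation}\label{eq:first}
 X\Psi_\lambda(f)=\cL_{\lambda,f}(Xf).
\end{equation}
By \eqref{eq:comp}, the operators $\cL_{\lambda,f}$ are uniformly bounded on $L^2(\SS)$. For $f=0$, formulas \eqref{eq:PQ}, \eqref{eq:mk2} and \eqref{eq:FH} show that
\begin{equation}\label{eq:spec}
 \cL_{\lambda,0}\,g=\frac\lambda n\sin^{n-1}\alpha\;m_k(1/\lambda)\,g
 \qquad\text{for }g\in\cH_k,\ k\geq1 .
\end{equation}

The next lemma says that the last two terms of \eqref{eq:ell} give compact operators, uniformly in the body.

\begin{lemma}\label{lem:compact}
Let $(\lambda_j,f_j)\to(\lambda,f)$ in $I\times\cU$, with contact angles $a_j$. Let $c_j\to c$ in $C(\cV)$, and let $g_j\to0$ weakly in $L^2(\SS)$. Then
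\[
 \av\big[c_j\,(g_j)_{a_j}\big]\to0
 \quad\text{and}\quad
 \av\Big[\int_0^{a_j}(g_j)_t\sin^{n-2}t\,\dd t\Big]\to0
 \qquad\text{in }L^2(\SS).
\]
\end{lemma}

\begin{proof}
Up to a constant factor, the second expression is the integral of $g_j$ over the directions of the part of $\partial K_{f_j}$ that is visible from the apex. The kernels of these integral operators are indicator functions and converge almost everywhere. The operators therefore converge in Hilbert--Schmidt norm, and the second claim follows.

For the first claim, let $\bv_j(\bu,\bw)=\bu\cos a_j+\bw\sin a_j$ be the direction of the contact point. Let $\cW$ be the manifold of triples $(\bu,\bw,\bw')$ with $(\bu,\bw),(\bu,\bw')\in\cV$, and put
\[
 \Theta_j(\bu,\bw,\bw')=\big(\bv_j(\bu,\bw),\bv_j(\bu,\bw')\big).
\]
These maps converge in $C^1$ to the map $\Theta=(\bv,\bv')$ that belongs to $(\lambda,f)$. We have
\begin{equation}\label{eq:square}
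 \big\|\av[c_j(g_j)_{a_j}]\big\|_{L^2}^2=\int_{\cW}c_j(\bu,\bw)\,c_j(\bu,\bw')\;(g_j\otimes g_j)\circ\Theta_j .
\end{equation}

We first locate the critical points of $\Theta$. Let $K=K_f$, and let $\by(\bv)\in\partial K^\circ$ be the outer normal of $K$ at $\bx(\bv)$, scaled so that $\bx(\bv)\cdot\by(\bv)=1$. Since $K$ is of class $C^2_+$, the map $\by$ is a $C^1$-diffeomorphism onto $\partial K^\circ$, and its differential at $\bv$ has image $\bx(\bv)^\perp$. The contact directions for $\bu$ are exactly the solutions $\bv$ of
\[
 E(\bu,\bv):=\lambda\,\bx(\bu)\cdot\by(\bv)-1=0 .
\]
At a solution, $\bv$ is not parallel to $\bu$. Hence $\dd_{\bv}E\neq0$, and $\bw$ can be recovered smoothly from $(\bu,\bv)$. This identifies $\cW$ with the $C^1$-manifold
\[
 \{(\bu,\bv,\bv'):E(\bu,\bv)=E(\bu,\bv')=0\},
\]
and $\Theta$ with the projection to $(\bv,\bv')$.

The projection is a submersion wherever $\dd_{\bu}E(\bu,\bv)$ and $\dd_{\bu}E(\bu,\bv')$ are linearly independent. These forms correspond to the restrictions of $\lambda\by(\bv)$ and $\lambda\by(\bv')$ to $\by(\bu)^\perp$. So $\Theta$ is a submersion outside the closed set $S\subset\cW$ on which $\by(\bu),\by(\bv),\by(\bv')$ are linearly dependent.

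Fix $(\bu,\bw)$. The vectors $\by(\bu)$ and $\by(\bv)$ are independent, since otherwise $E=0$ would give $\by(\bv)=\by(\bu)/\lambda\notin\partial K^\circ$. If $(\bu,\bw,\bw')\in S$, then $\by(\bv')$ lies in the plane they span and in the hyperplane $\{\by:\lambda\bx(\bu)\cdot\by=1\}$. These meet in a line, which contains at most two boundary points of the strictly convex body $K^\circ$. Thus at most two vectors $\bw'$ occur. As $n\geq3$, they form a null set.

Let $\eta>0$. By Dini's theorem there is a continuous function $\chi:\cW\to[0,1]$, symmetric in $\bw,\bw'$ and equal to $1$ near $S$, whose average over $\bw'$ is everywhere at most $\eta$. We split the integrand of \eqref{eq:square} by means of $\chi$ and $1-\chi$. By the Cauchy--Schwarz inequality and \eqref{eq:comp}, the first part is at most $C\eta$, with $C$ independent of $j$ and $\eta$.

For large $j$, the maps $\Theta_j$ are submersions on the support of $1-\chi$. The second part therefore equals $\int h_j\,(g_j\otimes g_j)$ over $\SS\times\SS$, where $h_j$ is the density of the image measure. The functions $h_j$ converge uniformly. To see this, use a partition of unity and complete $\Theta$ locally to a chart $(\Theta,\zeta)$. Then $(\Theta_j,\zeta)$ is also a chart for large $j$, the transported densities converge uniformly, and $h_j$ is obtained by integrating out $\zeta$.

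Since $g_j\otimes g_j\to0$ weakly, the second part tends to $0$. Letting $\eta\to0$ finishes the proof.
\end{proof}

We turn to higher derivatives of $\Psi_\lambda(f)$. A \emph{factor of order} $j\geq1$ is a function $(Wf)_0$ or $(Wf)_a$, where $W$ is a product of $j$ vector fields, each of them a rotation field or $Z$. A \emph{coefficient} is a smooth function, not depending on $f$, of the quantities
\[
 \lambda,\quad a,\quad f_0,\quad f_a,\quad (Zf)_a,\quad (Z^2f)_a .
\]
Each coefficient is bounded uniformly for $(\lambda,f)\in I\times\cU$.

\begin{lemma}\label{lem:deriv}
Let $f\in\cU$ be smooth and $|\beta|=s\geq1$. Then
\[
 X^\beta\Psi_\lambda(f)=\cL_{\lambda,f}(X^\beta f)+\av R_\beta ,
\]
where $R_\beta$ is a finite sum of terms $c\,D_1\cdots D_p$ with $p\geq2$. Here $c$ is a coefficient and the $D_i$ are factors whose orders $j_i$ satisfy
\begin{equation}\label{eq:weight}
 \sum_{i=1}^p\max\{j_i-2,0\}\leq s-2 .
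\end{equation}
Factors of the form $(Wf)_0$ have order at most $s-1$.
\end{lemma}

\begin{proof}
For $s=1$ this is \eqref{eq:first}, with $R_\beta=0$. Let $X$ be a rotation field. For any smooth $F$ on $\cV$,
\begin{equation}\label{eq:chain}
 X(F_a)=(XF)_a+(Xa)\,(ZF)_a .
\end{equation}
Applying $X$ to \eqref{eq:contact} gives
\[
 Xa=\frac{(Xq)_a\cos a-(XZq)_a\sin a-(Xq)_0/\lambda}{(q+Z^2q)_a\sin a}.
\]
Thus $Xa$ is a combination, with coefficients, of $(Xf)_0$, $(Xf)_a$ and $(XZf)_a$. The same is then true of $Xb$ and $Xb^*$.

Suppose that the lemma holds for $\beta$, and put $g=X^\beta f$. By \eqref{eq:ell} and \eqref{eq:chain},
\begin{align*}
 X\ell(g)=\ell(Xg)&+(Xb)\,g_0+(Xb^*)\,g_a\\
 &+(Xa)\big(b^*(Zg)_a-(n-1)g_a\sin^{n-2}a\big).
\end{align*}
All terms after $\ell(Xg)$ have the required form for $s+1$.

Now apply $X$ to a term of $R_\beta$. If $X$ falls on a factor, it raises the order of that factor by one and may produce a multiplier $Xa$. If $X$ falls on the coefficient, it produces one new factor of order at most $3$, and again possibly a multiplier $Xa$. In both cases the left side of \eqref{eq:weight} grows by at most one, and every new factor of the form $(Wf)_0$ has order one. This completes the induction.
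\end{proof}

We record two consequences of \eqref{eq:weight} for $s\geq n+4$:
\begin{enumerate}
\item[(A)] In each term all orders are at most $s$, and at most one exceeds $s/2+1$. A factor of order at most $s/2+1$ is bounded uniformly by $C\|f\|_{H^{s-1}}$, by the Sobolev embedding. A factor of order $j$ is bounded in $L^2(\cV)$ by $C\|f\|_{H^j}$, by \eqref{eq:comp}.
\item[(B)] If a term contains a factor of order $s$, then that factor is of the form $(Wf)_a$ and all other factors have order at most $2$.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Uniformly in $\lambda\in I$, the following hold.
\begin{enumerate}
\item[i)] $\|\cL_{\lambda,f}-\cL_{\lambda,0}\|_{L^2\to L^2}\to0$ as $\|f\|_{C^2}\to0$.
\item[ii)] Let $s\geq n+4$. For smooth $f$ of mean zero,
\[
 \|\Psi_\lambda(f)-\cL_{\lambda,0}f\|_s=o(\|f\|_s)\qquad\text{as }\|f\|_s\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
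Suppose that i) fails. Then there are $\lambda_j\to\lambda$, $f_j\to0$ and unit vectors $g_j$, converging weakly to some $g$, such that $\|T_jg_j\|_{L^2}$ stays away from $0$, where $T_j=\cL_{\lambda_j,f_j}-\cL_{\lambda_j,0}$. The operators $T_j$ are uniformly bounded and tend to $0$ on continuous functions. Hence $T_jg\to0$.

The first terms of \eqref{eq:ell} contribute to $T_j$ a multiplication operator whose norm tends to $0$. The remaining terms of both operators send $g_j-g$ to null sequences, by Lemma~\ref{lem:compact}. So $T_jg_j\to0$, a contradiction.

For ii), note that $\cL_{\lambda,0}$ commutes with rotation fields. By Lemma~\ref{lem:deriv},
\[
 X^\beta\big(\Psi_\lambda(f)-\cL_{\lambda,0}f\big)=(\cL_{\lambda,f}-\cL_{\lambda,0})X^\beta f+\av R_\beta .
\]
Every term of $R_\beta$ has at least two factors. So (A) gives $\|R_\beta\|_{L^2}\leq C\|f\|_s^2$ for $|\beta|=s$ and $\|f\|_s\leq1$. The claim now follows from i) and \eqref{eq:norm}.
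\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bif}]
Take $I=[\lambda_-,\lambda_+]$. Let $E_N$ be the space of $\Gamma$-invariant functions in $\cH_1\oplus\dots\oplus\cH_N$, and let $\pi_N$ be the orthogonal projection onto $E_N$. Only degrees $k\geq3$ occur in $E_N$.

\emph{Step 1: finite-dimensional solutions.}
By non-resonance, \eqref{eq:decay} and \eqref{eq:spec}, there is $c>0$ such that
\[
 \|\cL_{\lambda_\pm,0}f\|_s\geq c\|f\|_s\qquad\text{for all $N$ and all $f\in E_N$}.
\]
Let $\varepsilon$ be small. Then the balls $B_N=\{f\in E_N:\|f\|_s\leq\varepsilon\}$ lie in $\cU$, and Lemma~\ref{lem:linear} ii) gives
\[
 \|\pi_N\Psi_{\lambda_\pm}(f)-\cL_{\lambda_\pm,0}f\|_s<\|\cL_{\lambda_\pm,0}f\|_s
 \qquad\text{on }\partial B_N
\]
for all $N$. The Brouwer degree of $\pi_N\Psi_{\lambda_\pm}$ on $B_N$ is therefore the sign of the determinant of $\cL_{\lambda_\pm,0}$ on $E_N$. For large $N$ this sign is $(-1)^{\nu(\lambda_\pm)}$.

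The two degrees differ. By homotopy invariance, there are $\lambda_N'\in I$ and $f_N\in E_N$ with
\begin{equation}\label{eq:galerkin}
 \pi_N\Psi_{\lambda_N'}(f_N)=0,\qquad\|f_N\|_s=\varepsilon .
\end{equation}
After passing to a subsequence, $\lambda_N'\to\lambda$ and $f_N\to f$ in $C^2$.

\emph{Step 2: bounds on all derivatives.}
We claim that $(f_N)$ is bounded in $H^r$ for every $r\geq s$. Otherwise there is $r>s$ such that $(f_N)$ is bounded in $H^{r-1}$, while $\tau_N=\|f_N\|_r\to\infty$ along a subsequence. Then $g_N=f_N/\tau_N$ tends weakly to $0$ in $H^r$. Since $(-\Delta)^rg_N\in E_N$, equation \eqref{eq:galerkin} yields
\begin{equation}\label{eq:energy}
 \sum_{|\beta|=r}\big\langle\tau_N^{-1}X^\beta\Psi_{\lambda_N'}(f_N),\,X^\beta g_N\big\rangle=0 .
\end{equation}

We expand the left entries by Lemma~\ref{lem:deriv}. By (A), the terms of $R_\beta$ without a factor of order $r$ are bounded in $L^2$. They tend to $0$ after division by $\tau_N$.

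The field $Z$ is a combination of rotation fields with smooth coefficients. So by (B), each of the other terms, divided by $\tau_N$, is a sum of expressions $c_N(X^{\beta'}g_N)_{a_N}$ with $|\beta'|\leq r$. Here $a_N$ is the contact angle of $(\lambda_N',f_N)$, and $c_N$ converges uniformly because $f_N$ converges in $C^2$. The averages of these expressions tend to $0$ by Lemma~\ref{lem:compact}. The same lemma applies to the last two terms of $\ell(X^\beta g_N)$. Writing $b_N$ for the function $b$ of $(\lambda_N',f_N)$, we obtain
\[
 \tau_N^{-1}X^\beta\Psi_{\lambda_N'}(f_N)-(\av b_N)\,X^\beta g_N\to0\qquad\text{in }L^2 .
\]
The functions $b_N$ have a common positive lower bound, and $\|g_N\|_r=1$. This contradicts \eqref{eq:energy} and proves the claim.

\emph{Step 3: the limit.}
By Step 2, $f_N\to f$ in $C^\infty$. So $f$ is smooth, $\Gamma$-invariant and of mean zero, and $\|f\|_s=\varepsilon$. The function $\Psi_\lambda(f)$ is $\Gamma$-invariant, and by \eqref{eq:galerkin} it is orthogonal to every $E_N$. Hence it is constant.

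By Lemma~\ref{lem:slice} and \eqref{eq:level}, the body $K=K_f$ satisfies $\cI_\delta(K)=\lambda K$ for some $\delta>0$. Its volume is $\kappa_n$ because $f$ has mean zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}

For small $\alpha$, the numbers $m_k(\cos\alpha)$ are governed by a Bessel function. Let
\[
 y_n(x)=\sum_{j\geq0}\frac{(-x^2/4)^j}{j!\,\big(\frac{n+1}2\big)_j},
 \qquad \mu_n(x)=1-y_n(x)+xy_n'(x),
\]
where $(\cdot)_j$ is the rising factorial. Thus $y_n$ is a multiple of $x^{-(n-1)/2}J_{(n-1)/2}(x)$, and $y_n''+\frac nxy_n'+y_n=0$. As $n\geq3$, we have $\mu_n(x)\to1$ for $x\to\infty$. The facts about Bessel functions used below can be found in \cite{Wa}.

\begin{lemma}\label{lem:bessel}
For $n\geq3$, the function $\mu_n$ has exactly one positive zero $x_n$. This zero is simple, and $\mu_n<0$ on $(0,x_n)$.
\end{lemma}

\begin{proof}
Comparing power series gives
\[
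 x^{n+1}\mu_{n+2}(x)=(n+1)\int_0^xt^n\mu_n(t)\,\dd t .
\]
If the lemma holds for $n$, then the right side decreases on $(0,x_n)$, and afterwards it increases to $\infty$ with positive derivative. So the lemma holds for $n+2$. It remains to treat $n=3$ and $n=4$.

Write $y=y_n$ and $F=1-\mu_n=y-xy'$. Then $F(0)=1$ and $F'=ny'+xy$. Let $z_1<z_2<\cdots$ be the positive zeros of $y$. The zeros of $J_\nu$ increase with $\nu$, so comparison with $J_{1/2}$ gives $z_2>2\pi$. By the product formula for $y$, the function
\[
 r(x)=-\frac{y'(x)}{xy(x)}=\sum_i\frac2{z_i^2-x^2}
\]
increases strictly from $1/(n+1)$ to $\infty$ on $(0,z_1)$, and from $-\infty$ to $\infty$ on $(z_1,z_2)$. Let $z'$ be its zero in the second interval.

On $(0,z_1)$ we have $F'=xy(1-nr)$, which is first positive and then negative. On $[z_1,z']$ we have $y,y'\leq0$, and hence $F'<0$. On $[z',z_2]$ we have $y\leq0\leq y'$, and hence $F\leq0$. So $F$ takes the value $1$ exactly once in $(0,z_2]$, with negative derivative, and $F>1$ before that point.

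It remains to check that $F<1$ for $x\geq z_2$. If $n=3$, then $F=6J_1/x-2J_0$. The function $J_0^2+J_1^2$ is non-increasing, $J_1(z_2)=0$, and $J_0(x)^2\leq2/(\pi x)$ by \cite[Thm.~7.31.2]{Sz}. Therefore
\[
 F^2\leq\Big(4+\frac{36}{x^2}\Big)\frac2{\pi z_2}<\frac5{\pi^2}<1 .
\]
If $n=4$, then $F=12(\sin x-x\cos x)/x^3-3(\sin x)/x$. For $x\geq2\pi$ this gives
\[
 |F|\leq\frac{12(1+x)}{x^3}+\frac3x<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Put $\sigma=\sin^2(\alpha/2)$ and $\Lambda_k=(k-1)(k+n-1)$. The hypergeometric series of $Q_k$ reads
\[
 Q_k(\cos\alpha)=\sum_{j\geq0}T_j(\Lambda_k\sigma,\sigma),
 \qquad
 T_j(\xi,\sigma)=\frac{\prod_{i=0}^{j-1}\big(i(i+n)\sigma-\xi\big)}{j!\,\big(\frac{n+1}2\big)_j}.
\]
Each $T_j$ is homogeneous of degree $j$, and $\sin\alpha\,\partial_\alpha=2\sigma(1-\sigma)\partial_\sigma$. So \eqref{eq:mk} becomes $m_k(\cos\alpha)=\Phi(\Lambda_k\sigma,\sigma)$, where
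\[
 \Phi(\xi,\sigma)=1-\sum_{j\geq0}\big(1-2\sigma-2j(1-\sigma)\big)T_j(\xi,\sigma).
\]
This series converges locally uniformly for $\xi\in\mathbb{C}$ and $|\sigma|<1$, so $\Phi$ is analytic there. We have
\[
 \Phi(x^2/4,0)=\mu_n(x),\qquad\Phi((n+1)\sigma,\sigma)=0,
\]
and the linear part of $\Phi$ at the origin is $2\sigma-2\xi/(n+1)$.

For $k\geq3$ we have $\Lambda_k>n+1$, so the polynomial $m_k$ is not identically zero. Together with \eqref{eq:decay}, this proves the first assertion.

By \eqref{eq:decay} there is $\xi_1>x_n^2/4$ such that $m_k(\cos\alpha)>0$ whenever $\Lambda_k\sigma\geq\xi_1$. By Lemma~\ref{lem:bessel}, the zeros of $\Phi(\cdot,0)$ in $[0,\xi_1]$ are $0$ and $x_n^2/4$, and both are simple. We apply the implicit function theorem. For small $\sigma>0$, the zeros of $\Phi(\cdot,\sigma)$ in $[0,\xi_1]$ are $(n+1)\sigma$ and $\xi(\sigma)$, where $\xi$ is analytic and $\xi(0)=x_n^2/4$. The function $\Phi(\cdot,\sigma)$ is negative between these zeros and positive on $(\xi(\sigma),\xi_1]$. Hence, for small $\alpha$ and all $k\geq3$,
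\[
 \operatorname{sgn}m_k(\cos\alpha)=\operatorname{sgn}\Big(\Lambda_k-\frac{\xi(\sigma)}\sigma\Big).
\]

For small $\sigma$, the function $\xi(\sigma)/\sigma$ is strictly decreasing, and it tends to $\infty$ as $\sigma\to0$. So for large $k$ it takes the value $\Lambda_k$ at exactly one small angle $\alpha_k$. These angles decrease strictly, and $k\alpha_k\to x_n$. The remaining assertions follow with $\lambda_k=1/\cos\alpha_k$.
\end{proof}

\section{Proofs of additional results}\label{sec:add}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the symmetry group of the cube. Its invariant polynomials are the symmetric polynomials in the squares of the coordinates. They are freely generated in degrees $2,4,\dots,2n$, and the generator of degree $2$ is $\|\bx\|^2$. Hence
\[
 \sum_{k\geq0}d_kt^k=\prod_{i=2}^n\frac1{1-t^{2i}} .
\]
Infinitely many $d_k$ are odd. Otherwise the non-constant polynomial $\prod_{i=2}^n(1-t^{2i})$ would be invertible in $\mathbb{F}_2[t]$.

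Choose a large $k$ with $d_k$ odd, and choose $\lambda_-\in(\lambda_{k+1},\lambda_k)$ and $\lambda_+\in(\lambda_k,\lambda_{k-1})$. By Theorem~\ref{thm:res}, $\nu(\lambda_-)-\nu(\lambda_+)=d_k$. We apply Theorem~\ref{thm:bif} with $s=n+l+4$ and obtain a body $K$ for each small $\varepsilon>0$.

Property ii) follows from the Sobolev embedding. Since $[\lambda\bx,K]\subset\lambda K$ for $\bx\in K$, we have $\delta\leq(\lambda_+^n-1)\kappa_n$. This gives iii) if $k$ is large.

A $\Gamma$-invariant body has its centroid at the origin and a scalar inertia matrix. Two such bodies of equal volume are therefore affinely equivalent only if they differ by an orthogonal map. The number $\|\rho(K,\cdot)^n-1\|_s=\varepsilon$ is invariant under orthogonal maps and vanishes for the unit ball. So our bodies are pairwise inequivalent, and none of them is an ellipsoid.
\end{proof}

\subsection{Convex hulls of touching homothets}

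\begin{proof}[Proof of Corollary~\ref{cor:touch}]
Take $K,\lambda,\delta$ from Theorem~\ref{thm:main} and put $\mu=(\lambda-1)/(\lambda+1)$. Since $K=-K$, the body $K'=\bp+\mu K$ touches $K$ from the outside exactly when $\bp\in(1+\mu)\partial K$. In that case $K'=\bz+\mu(K-\bz)$ with $\bz=\bp/(1-\mu)\in\lambda\,\partial K$.

Looking along the rays from $\bz$, we see that $\conv(K\cup K')$ arises from $[\bz,K]$ by removing $[\bz,K']\setminus K'$. The removed set has volume $\mu^nV_K(\bz)$, as already used in \cite{HL}. Thus
\[
 \vol_n(\conv(K\cup K'))=\vol_n(K)+(1-\mu^n)\delta .\qedhere
\]
\end{proof}

\subsection{Rigidity at non-resonant ratios}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By \eqref{eq:decay} there are a compact interval $I$ around $\lambda_*$ and $c>0$ such that $|m_k(1/\lambda)|\geq c$ for all $\lambda\in I$ and all $k\geq1$ with $k\neq2$.

After applying a linear map close to the identity, we may assume that
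\[
 \int_K\bx\otimes\bx\,\dd\bx=\int_{B_2^n}\bx\otimes\bx\,\dd\bx .
\]
This keeps $f=\rho(K,\cdot)^n-1$ small in $C^2$ and does not change $\lambda$. In polar coordinates, the normalization says that $(1+f)^{(n+2)/n}-1$ is orthogonal to $\cH_0\oplus\cH_2$. So the component of $f$ in $\cH_0\oplus\cH_2$ has norm $O(\|f\|_{L^2}^2)$.

By Lemma~\ref{lem:slice}, the function
\[
 \Psi_\lambda(f)-\Psi_\lambda(0)=\int_0^1\cL_{\lambda,\tau f}\,f\,\dd\tau
\]
is constant. By Lemma~\ref{lem:linear} i), it differs from $\cL_{\lambda,0}f$ by $o(1)\|f\|_{L^2}$ as $\varepsilon\to0$. Now \eqref{eq:spec} shows that the component of $f$ orthogonal to $\cH_0\oplus\cH_2$ also has norm $o(1)\|f\|_{L^2}$. For small $\varepsilon$ this forces $f=0$, so the original body is an ellipsoid.
\end{proof}

\appendix
\section{Examples}

The first example, which belongs to the family studied in \cite{HL}, shows that Conjecture~\ref{conj} also fails for $n=2$.

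\begin{example}[Regular polygons]\label{ex:polygon}
Let $P\subset\RR^2$ be a regular polygon with $p\geq7$ sides and inradius $1$, centered at the origin. Let its outer unit normals $\bu_j$ have polar angles $2\pi j/p$. Then $V_P(\bz)$ is a multiple of $\sum_j\max\{\bz\cdot\bu_j-1,0\}$.

Put $\lambda=\cos(\pi/p)/\cos(3\pi/p)$. The side of $\lambda P$ with normal $\bu_0$ has its endpoints at the angles $\pm\pi/p$, at distance $1/\cos(3\pi/p)$ from the origin. Along this side, $\bz\cdot\bu_j\geq1$ for $j=-1,0,1$, and $\bz\cdot\bu_j\leq1$ for all other normals. So $V_P$ is affine there, and by symmetry it is constant. Hence $\lambda P$ is an illumination body of $P$.
\end{example}

\begin{example}[The first resonances]
From
\[
 Q_3(t)=\frac{(n+2)t^2-1}{n+1},\qquad Q_4(t)=\frac{(n+4)t^3-3t}{n+1}
\]
we obtain
\begin{align*}
 m_3(t)&=(1-t)\Big(1-\frac{n+2}{n+1}(t+t^2)\Big),\\
 m_4(t)&=\frac{n+4}{n+1}(1-t^2)(1-2t^2).
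\end{align*}
In particular, $\lambda=\sqrt2$ is resonant in every dimension.
\end{example}

\end{document}
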